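\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Crystalline Canonical Models via Unramified Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\newcommand{\Afp}{\mathbb{A}^{\infty,p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Zbp}{\mathbb{Z}_{(p)}}
\newcommand{\Zb}{\breve{\mathbb{Z}}_p}
\newcommand{\Qb}{\breve{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
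\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\FCrys}{\operatorname{FFCrys}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\rightiso}{\stackrel{\cong}{\rightarrow}}

\begin{document}

\begin{abstract}
We give a short proof of Lovering's theorem that the integral canonical model of a Shimura variety of abelian type at hyperspecial level carries a canonical strongly divisible filtered $F$-crystal with $G$-structure. The crystal is cut out of the de Rham bundle by an integrality condition at unramified points, and integral $p$-adic Hodge theory is needed only over a point. The argument is the same for all primes, and gives strong divisibility at $p=2$ as well.
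\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A Shimura variety ought to carry a universal family of motives with $G$-structure. The family itself is usually out of reach, but its realisations can often be built directly. The tower of level structures at $p$ gives the \'etale realisation $\omega_{et}$, and Liu and Zhu \cite{lz} obtain from it a de Rham realisation $\omega_{dR}$. For Shimura varieties of abelian type, Lovering \cite{lov} constructed an integral crystalline realisation on the smooth models of Kisin \cite{kis} and Kim--Madapusi Pera \cite{kmp}. In this paper we give a simpler proof that it exists.

Let $G$ be a reductive group over $\Zbp$, let $(G_\Q,X)$ be a Shimura datum of abelian type, and let $v|p$ be a place of its reflex field. For $K=G(\Zp)K^p$ with $K^p$ sufficiently small, write $\hS_K$ for the $v$-adic completion of the integral canonical model. A \emph{crystalline canonical model} (\ref{ccm}) is a Hecke equivariant system of exact tensor functors
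$$\omega_{crys,K}:\Rep_{\Zp}(G^c)\rightarrow \FCrys_{\hS_K}$$
into strongly divisible filtered $F$-crystals, extending $\omega_{dR}$. At each unramified point where $\omega_{et}$ is crystalline, its Frobenius must be the one given by Fontaine's $D_{crys}$, and its lattice the one given by Kisin's $\fS$-modules.

\begin{thm*}
For every prime $p$, a crystalline canonical model exists and is unique. Moreover $\omega_{et}$ is crystalline at every unramified point of $\hS_K$.
\end{thm*}

This contains the main theorem of \cite{lov}, which gives existence for $p>2$, and existence without strong divisibility for $p=2$.

Let us recall the earlier proofs. Lovering treats tori by Fontaine--Laffaille theory. He treats the Hodge type case using Blasius' theorem on Hodge cycles and the deformation theory of $p$-divisible groups with tensors. He then transports the bundle to abelian type by extending Deligne's group-theoretic formalism, and descends its Frobenius to the reflex field by relative crystalline comparison theorems. Imai, Kato and Youcis \cite{iky1,iky2,iky3} start instead from the prismatic classification of crystalline local systems \cite{dlms,gr}. They construct a prismatic $F$-gauge with $G$-structure and recover Lovering's functor from it when $p>2$. Madapusi and Youcis \cite{my} construct the $F$-gauge by way of stacks of apertures, for $p=2$ as well. These works prove much more than the theorem above, and what we claim as new is the proof.

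Our starting point is that a function on the generic fibre of a smooth formal $\Zp$-scheme is integral as soon as it is integral at all unramified points. The same then holds for maps to any affine scheme. If $H\subset GL(\Lambda)$ is reductive, reductions of a vector bundle to $H$ are classified by the affine scheme $GL(\Lambda)/H$. So a reduction given on the generic fibre extends if it does so at each unramified point, and there Kisin's theory provides the extension.

In \S\ref{S2} we use this to prove a local theorem (\ref{reduction}): an $H(\Zp)$-local system has a crystalline model as soon as one faithful representation of it does. Crystalline models are unique, so they descend along finite \'etale covers. They exist for abelian schemes and for crystalline Galois representations valued in an unramified torus. In \S\ref{S3} we observe that on a finite \'etale cover of $\hS_K$ the structure group lifts to a group with a faithful representation built from these two examples, and the theorem follows. Uniqueness takes care of the Hecke action, and no separate descent to the reflex field is needed.

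Several of the ideas are borrowed. The affineness of $GL(\Lambda)/H$ was used by Colliot-Th\'el\`ene and Sansuc \cite{cts} to extend torsors across codimension two, and it plays that role in \cite{kis} and \cite{iky1}. Here we use it to extend across the special fibre. Our local theorem is a crystalline counterpart of the result of \cite{iky1} that prismatically good reduction can be tested on one faithful representation. An auxiliary datum lying over both a Hodge type datum and the given one appears in \cite[\S4.6]{lov0}, following Deligne \cite{del}. The plan of embedding it in the product of a Hodge type group and a torus, and then descending by uniqueness, follows \cite{iky2}.

Besides standard facts on reductive groups, Tannakian categories and crystalline representations, we use the three theories needed to state the theorem: the integral models (\ref{models}), the functor $D_{dR}$ (\ref{ddr}), and Kisin's functor over a point (\ref{kisin}). We also use the values of these two functors on abelian schemes (\ref{abfacts}). No result of \cite{lov,lov0} or of the prismatic papers is used.

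\section{Crystalline models of local systems}
\label{S2}

\subsection{Filtered $F$-crystals}

\subsubsection{}
Throughout, $\fX$ is a smooth $p$-adic formal scheme over $\Zp$ with generic fibre $\fX_\eta$. This includes smooth formal schemes over $W(k)$ for $k$ finite. Since $W(k)$ is \'etale over $\Zp$, none of the notions below depends on which of the two is taken as the base.

Put $\Zb=W(\Fpb)$ and $\Qb=\Zb[1/p]$. A \emph{point} of $\fX$ will mean a map $x:\Spf\Zb\rightarrow\fX$. If $\sigma$ is a lift of Frobenius on $\fX$, every $\Fpb$-point of the special fibre lifts uniquely to a point compatible with $\sigma$ and the Frobenius of $\Zb$. These are the \emph{Teichm\"uller points} for $\sigma$.

\begin{lem}
\label{points}
Let $\fX=\Spf R$, with a Frobenius lift $\sigma$.
\begin{enumerate}
\item An element of $R[1/p]$ that vanishes at all Teichm\"uller points is zero.
\item Let $Y$ be an affine $\Zp$-scheme and $s\in Y(R[1/p])$. If $x(s)\in Y(\Qb)$ lies in $Y(\Zb)$ for every point $x$, then $s\in Y(R)$.
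\end{enumerate}
\end{lem}
\begin{proof}
Write a nonzero $f\in R[1/p]$ as $p^ng$ with $g\in R\setminus pR$. As $R/p$ is reduced and of finite type over $\mathbb{F}_p$, the function $g$ is nonzero at some $\Fpb$-point. At its Teichm\"uller lift, $f$ has valuation exactly $n$. This proves (1), and also (2) for the affine line. In general, apply this to $s^*f$ for each $f\in\cO(Y)$.
\end{proof}

\subsubsection{}
Let $D$ be a filtered vector bundle on $\fX_\eta$, with a flat connection $\nabla$ satisfying Griffiths transversality. To give $D$ a \emph{Frobenius structure} is to require that $\nabla$ be topologically quasi-nilpotent, and to give a horizontal isomorphism $\phi_\sigma:\sigma^*D\rightiso D$ for each Frobenius lift $\sigma$ on an open of $\fX$. These must be compatible with restriction and with the Taylor isomorphisms $\sigma^*D\cong\sigma'^*D$. Frobenius structures pass to sums, tensor products, duals and pullbacks. In particular each fibre $x^*D$ has a Frobenius, which is $x^*\phi_\sigma$ if $x$ is a Teichm\"uller point for $\sigma$.

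A \emph{lattice} in $D$ is a vector bundle $M$ on $\fX$ with $M[1/p]=D$. We always filter it by $\Fil^iM=M\cap\Fil^iD$. Given a Frobenius structure, $M$ is a \emph{filtered $F$-crystal} if it is stable under $\nabla$, has locally free graded pieces, and is \emph{strongly divisible}, meaning that
$$\phi_\sigma\Big(\sum_i p^{-i}\sigma^*\Fil^iM\Big)=M$$
for every local Frobenius lift $\sigma$. This is the notion of \cite[\S2.4]{lov}, with strong divisibility required for all lifts. We denote the category by $\FCrys_\fX$, and call a sequence in it exact if it is exact on each $\Fil^i$.

\subsubsection{}
\label{sd}
Suppose that $\fX=\Spf R$ and $M=V_R$ for a finite free $\Zp$-module $V$. Suppose also that the filtration is defined by a cocharacter $\mu$, so that $\Fil^i$ is the sum of the weight spaces of weight at least $i$. Then $\sum_ip^{-i}\Fil^i=\mu(p)^{-1}V_R$. Identifying $\sigma^*V_R$ with $V_R$, we may view $\phi_\sigma$ as an element $b\in GL(V_{R[1/p]})$. Strong divisibility for $\sigma$ then says exactly that
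$$b\cdot\sigma(\mu(p))^{-1}\in GL(V_R).$$

\subsection{Lattices at a point}

\subsubsection{}
Let $k\subset\Fpb$ be a subfield and $\Gamma$ the absolute Galois group of $W(k)[1/p]$. Give $\fS=W(k)[[u]]$ the Frobenius lift $\varphi$ with $\varphi(u)=u^p$. An \emph{$\fS$-module} will mean a finite free module $\fM$ with an isomorphism $\phi:\varphi^*\fM[1/(u-p)]\rightiso\fM[1/(u-p)]$. The following is \cite[1.2.1]{kis}, with (3) taken from \cite[3.3.2]{kp}.

\begin{thm}[Kisin]
\label{kisin}
There is a tensor functor $L\mapsto\fM(L)$ from stable lattices in crystalline representations of $\Gamma$ to $\fS$-modules, compatible with extension of $k$, with the following properties.
\begin{enumerate}
\item There is a canonical tensor isomorphism $(\varphi^*\fM(L)/u)[1/p]\cong D_{crys}(L[1/p])$ respecting Frobenius.
\item There is a canonical tensor isomorphism $(\varphi^*\fM(L)/(u-p))[1/p]\cong D_{dR}(L[1/p])$. Under it, $\Fil^i$ is spanned by the images of the $m\in\varphi^*\fM(L)$ with $\phi(m)\in(u-p)^i\fM(L)$.
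\item For $k=\Fpb$, the functor becomes exact on restriction to the punctured spectrum of $\fS$.
\end{enumerate}
\end{thm}

We write $\D(L)=\varphi^*\fM(L)/u$, and regard it by (1) as a lattice in $D_{crys}(L[1/p])$.

\subsubsection{}
\label{quotient}
Let $H$ be a reductive group over $\Zp$, always with connected fibres, and $\Rep_{\Zp}(H)$ its category of finite free representations. On a flat $\Zp$-scheme $S$, an $H$-torsor is the same thing as a \emph{fibre functor}, that is, a faithful exact tensor functor from $\Rep_{\Zp}(H)$ to vector bundles on $S$. This is classical over $\Qp$ and is \cite[1.2]{brosh} over $\Zp$.

Call $\Lambda\in\Rep_{\Zp}(H)$ \emph{faithful} if $H\rightarrow GL(\Lambda)$ is a closed immersion. In that case
$$Y=GL(\Lambda)/H$$
is an affine scheme (\cite[\S6]{cts}; see also \cite[9.4.1, 9.7.5]{alper}). A point of $Y(S)$ is a reduction to $H$ of the trivial $GL(\Lambda)$-torsor. Equivalently, it is an isomorphism class of pairs consisting of a fibre functor $\omega$ on $S$ and an isomorphism $\omega(\Lambda)\cong\Lambda_S$. Such pairs have no nontrivial automorphisms.

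The next lemma is Kisin's \cite[1.3.4]{kis}. We include a proof because it is short.

\begin{lem}
\label{key}
Let $k=\Fpb$, and let $\Gamma\rightarrow H(\Zp)$ be a homomorphism that is crystalline in every representation of $H$. Then the tensor functor $V\mapsto\fM(V)$ on $\Rep_{\Zp}(H)$ is isomorphic, forgetting $\phi$, to $V\mapsto V_\fS$. In particular $V\mapsto\D(V)$ is a fibre functor over $\Zb$.
\end{lem}
\begin{proof}
Let $U$ be the punctured spectrum of $\fS$. Choose a faithful $\Lambda$ and an isomorphism of modules $\fM(\Lambda)\cong\Lambda_\fS$. By (\ref{kisin} (3)) the functor $V\mapsto\fM(V)|_U$ gives a point of $Y(U)$. Since $Y$ is affine and $\cO(U)=\fS$, this point lies in $Y(\fS)$. The resulting $H$-torsor over $\fS$ is trivial because $\fS$ is strictly henselian. Thus $\fM(V)|_U\cong V_U$ as tensor functors, and we conclude by taking sections over $U$.
\end{proof}

\subsection{Crystalline models}

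\subsubsection{}
\label{ddr}
A de Rham $\Zp$-local system $\bL$ on $\fX_\eta$ has an associated filtered vector bundle $D_{dR}(\bL)$, with a flat connection satisfying Griffiths transversality (\cite[\S\S7--8]{sch}, \cite[3.9]{lz}). It is a tensor functor of $\bL[1/p]$. The de Rham property is \'etale local, and is stable under sums, tensor products, duals and direct summands of $\bL[1/p]$. The functor commutes with pullback, including pullback to a point, because the defining isomorphism $D_{dR}(\bL)\otimes\cO\mathbb{B}_{dR}\cong\bL\otimes\cO\mathbb{B}_{dR}$ can be pulled back.

\subsubsection{}
\label{def}
Call $\bL$ \emph{pointwise crystalline} if it is de Rham and $x^*\bL[1/p]$ is crystalline for every point $x$. We then have
$$x^*D_{dR}(\bL)=D_{dR}(x^*\bL[1/p])=D_{crys}(x^*\bL[1/p]).$$
So we may impose the following conditions on a Frobenius structure on $D_{dR}(\bL)$ and on a lattice $M$ in it.
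\begin{itemize}
\item[(F)] For every point $x$, the Frobenius of $x^*D_{dR}(\bL)$ is that of $D_{crys}(x^*\bL[1/p])$.
\item[(L)] For every point $x$, we have $x^*M=\D(x^*\bL)$.
\end{itemize}
A \emph{crystalline model} of $\bL$ is a filtered $F$-crystal $M\subset D_{dR}(\bL)$ satisfying (F) and (L). To say that $\bL$ has one includes the assertion that $\bL$ is pointwise crystalline.

The same statements then hold at $W(k)$-valued points for every $k\subset\Fpb$. Indeed, being crystalline can be tested over $\Qb$, and both $D_{crys}$ and $\D$ commute with extension of $k$.

\begin{lem}
\label{rigid}
Let $\bL$ and $\bL'$ be pointwise crystalline, and let $f:\bL[1/p]\rightarrow\bL'[1/p]$ be a map.
\begin{enumerate}
\item The map $D_{dR}(f)$ commutes with any Frobenius structures satisfying \textup{(F)}.
\item If $f(\bL)\subset\bL'$ and $M,M'$ are lattices satisfying \textup{(L)}, then $D_{dR}(f)(M)\subset M'$.
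\end{enumerate}
Hence such Frobenius structures and lattices are unique when they exist, and their formation commutes with sums, tensor products, duals and pullback.
\end{lem}
\begin{proof}
Both claims are local. By the functoriality of $D_{crys}$, the difference
$$D_{dR}(f)\circ\phi_\sigma-\phi'_\sigma\circ\sigma^*D_{dR}(f)$$
vanishes at all Teichm\"uller points for $\sigma$. In case (2), the functoriality of $\D$ shows that the matrix of $D_{dR}(f)$ in local bases of $M$ and $M'$ is integral at all points. Now apply (\ref{points}). Uniqueness is the case where $f$ is the identity, and the last assertion holds because the operations listed preserve (F) and (L).
\end{proof}

It matters here that (L) is imposed at all points. Over $\Zp\langle t\rangle$, the lattices with bases $e_1,e_2$ and $e_1,e_2+p^{-1}te_1$ are different but agree at $t=0$. For this reason we avoid the one-point criterion stated in \cite[2.5.5]{lov}.

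\subsubsection{}
Let $\bP$ be a pro-\'etale $H(\Zp)$-torsor on $\fX_\eta$, and write $\bP(V)$ for the local system attached to $V\in\Rep_{\Zp}(H)$. We say that \emph{$\bP$ has a crystalline model} if every $\bP(V)$ has a crystalline model $M(V)$, and the functor
$$\Rep_{\Zp}(H)\rightarrow\FCrys_\fX,\qquad V\mapsto M(V)$$
is exact. By (\ref{rigid}) this is automatically a tensor functor, and it is faithful because its generic fibre is. If $\bP$ has a crystalline model, then so does its pushout along any homomorphism $H\rightarrow H'$, by restriction of representations.

\begin{lem}
\label{descent}
Let $\{\fX_j\rightarrow\fX\}$ be a jointly surjective family in which each $\fX_j$ is finite \'etale over an open of $\fX$. If $\bP$ has a crystalline model over each $\fX_j$, then it has one over $\fX$.
\end{lem}
\begin{proof}
By uniqueness, models glue over open covers. So we need only treat a finite \'etale cover $\Spf R'\rightarrow\Spf R$. Points lift along it, so each $\bP(V)$ is pointwise crystalline. Let $D=D_{dR}(\bP(V))$, and let $M'\subset D\otimes_RR'$ be the model over $R'$.

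The two pullbacks of $M'$ to $R'\otimes_RR'$ agree by (\ref{rigid}), so $M'$ descends to a lattice $M\subset D$. A Frobenius lift $\sigma$ on $R$ extends uniquely, hence compatibly, to $R'$ and $R'\otimes_RR'$. Thus $\phi_\sigma$ descends for the same reason. Conditions (F) and (L) hold because points lift. All the other requirements, including exactness in $V$, may be checked after the faithfully flat base change to $R'$.
\end{proof}

\subsection{Reduction of structure group}
We can now prove the local theorem.

\begin{thm}
\label{reduction}
Let $H$ be a reductive group over $\Zp$ with a faithful representation $\Lambda$, and let $\bP$ be an $H(\Zp)$-torsor on $\fX_\eta$. If $\bP(\Lambda)$ has a crystalline model $M$, then $\bP$ has a crystalline model.
\end{thm}
\begin{proof}
The question is Zariski local by (\ref{descent}). We may therefore take $\fX=\Spf R$ with $R$ a domain, and fix an isomorphism of modules $M\cong\Lambda_R$. We deal with the structures one at a time.

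\smallskip
\emph{The Frobenius.} Let $N$ be a finite direct sum of representations $\Lambda^{\otimes a}\otimes(\Lambda^\vee)^{\otimes a'}$. Then $\bP(N)$ is pointwise crystalline, and $D_{dR}(\bP(N))$ has a Frobenius structure satisfying (F). Since $H_{\Qp}$ is reductive, for any $V\in\Rep_{\Zp}(H)$ the representation $V[1/p]$ is the image of an idempotent endomorphism of some $N[1/p]$. By (\ref{rigid}) this idempotent commutes with Frobenius. Hence $\bP(V)$ is pointwise crystalline, and
$$D(V):=D_{dR}(\bP(V))$$
has a Frobenius structure satisfying (F). By (\ref{rigid}) again, it is functorial in $V$ and compatible with tensor products.

\smallskip
\emph{The lattice.} The fibre functor $D$ and the isomorphism $D(\Lambda)\cong\Lambda_{R[1/p]}$ define a point $s\in Y(R[1/p])$, with $Y$ as in (\ref{quotient}). Let $x$ be a point of $\fX$. By (\ref{key}), $V\mapsto\D(x^*\bP(V))$ is a fibre functor over $\Zb$. Its generic fibre is $x^*D$, and its value on $\Lambda$ is $x^*M$ by (L). It therefore defines a point of $Y(\Zb)$ whose image in $Y(\Qb)$ is $x(s)$.

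It follows from (\ref{points}) that $s\in Y(R)$. In other words, there is an $H$-torsor $\cP$ over $R$ whose fibre functor $V\mapsto M(V)$ gives a lattice in each $D(V)$, with $M(\Lambda)=M$. These lattices satisfy (L) because $Y(\Zb)\rightarrow Y(\Qb)$ is injective.

\smallskip
\emph{The filtration.} Choose a connected finite \'etale cover $R_0$ of $R$ over which $H$ splits. Then $R_0$ is a domain; let $\Omega$ be an algebraic closure of its fraction field. Over $\Omega$, the torsor $\cP$ is trivial and the filtration on the fibre functor $D$ is defined by a cocharacter $\mu$ of $H$ \cite[1.2, 1.3]{zieg}. After changing the trivialisation we may assume that $\mu$ factors through a split maximal torus of $H_{R_0}$, so that it is defined over $R_0$.

Let $Q'\subset GL(\Lambda)_{R_0}$ be the stabiliser of the filtration defined by $\mu$. Then $Q=Q'\cap H_{R_0}$ is the parabolic subgroup of $H_{R_0}$ attached to $\mu$ \cite[\S\S4.1, 5.2]{conrad}. The map
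$$\cP_{R_0}/Q\rightarrow\cP_{R_0}\times^H(GL(\Lambda)_{R_0}/Q')$$
is a proper monomorphism, hence a closed immersion. Its target is the scheme of filtrations of type $\mu$ on $M_{R_0}$, so $\Fil^\bullet M$ gives a section of the target. This section lies in $\cP_{R_0}/Q$ generically, and therefore everywhere.

Since $Q$ is smooth, the section lifts to $\cP$ over an affine \'etale cover of $\Spec R_0$. Let $R'$ be the $p$-adic completion of this cover. It is faithfully flat over $R$, and continuous derivations and Frobenius lifts extend uniquely from $R$ to $R'$. We have found a tensor isomorphism
$$M(V)_{R'}\cong V_{R'}$$
under which the filtration on $D(\Lambda)_{R'}$ is defined by $\mu$. Passing to the representations $N$ and their summands, we see that the filtration on every $D(V)_{R'}$ is defined by $\mu$. The same holds for $M(V)_{R'}$, since intersections commute with flat base change. Thus $M(V)$ has locally free graded pieces, and each $\Fil^iM(V)$ is exact in $V$.

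\smallskip
\emph{The connection and strong divisibility.} As $H$ is closed in $GL(\Lambda)$, every flat $\Zp$-algebra $A$ satisfies
\begin{equation}
\tag{$*$} H(A)=H(A[1/p])\cap GL(\Lambda_A).
\end{equation}
We apply this twice, in the trivialisation just found.

Let $\partial$ be a continuous derivation of $R$, and let $A=R'[\epsilon]/(\epsilon^2)$. The operators $1+\epsilon(\nabla_\partial-\partial)$ form a tensor automorphism of $V\mapsto V_{A[1/p]}$, that is, an element of $H(A[1/p])$. This element lies in $GL(\Lambda_A)$ because $M$ is stable under $\nabla$. By $(*)$ it lies in $H(A)$, so every $M(V)$ is stable under $\nabla$.

Finally, let $\sigma$ be a local Frobenius lift. After shrinking $\fX$ we may assume that it is defined on $R$. The maps $\phi_\sigma$ form an element $b\in H(R'[1/p])$. Since $M$ is strongly divisible, (\ref{sd}) shows that $b\cdot\sigma(\mu(p))^{-1}$ lies in $GL(\Lambda_{R'})$. By $(*)$ it lies in $H(R')$, so every $M(V)$ is strongly divisible by (\ref{sd}).
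\end{proof}

\subsection{Abelian schemes and tori}
We need two sources of crystalline models to which the theorem can be applied.

\subsubsection{}
\label{abfacts}
Let $f:A\rightarrow\fX$ be an abelian scheme, and put $\bL=R^1f_{\eta*}\Zp$ and $M=\mathcal{H}^1_{dR}(A/\fX)$. We recall three facts.
\begin{enumerate}
\item The bundle $M$, with its Gauss--Manin connection, is the value of the Dieudonn\'e crystal of $A$, and its Hodge filtration has locally free graded pieces. For each $\sigma$ there are maps $\phi_\sigma:\sigma^*M\rightarrow M$ and $\Ver:M\rightarrow\sigma^*M$ with both composites equal to $p$. Modulo $p$, the image of $\Ver$ is $\sigma^*\Fil^1M$. See \cite[\S\S2.5, 4.3]{bbm}.
\item The local system $\bL$ is de Rham, and $D_{dR}(\bL)=M[1/p]$ as filtered bundles with connection, naturally in the base \cite[8.8]{sch}.
\item For a point $x$, the representation $x^*\bL[1/p]$ is crystalline. The comparison isomorphism identifies $\D(x^*\bL)$ with the Dieudonn\'e module $x^*M$, compatibly with Frobenius.
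\end{enumerate}
Fact (3) concerns a single abelian scheme over $\Zb$. It is due to Kisin for $p>2$, and to Kim and Lau for $p=2$; see \cite[2.12]{kmp}. It is also the case of $H^1$ in \cite[14.6]{bms}, where the comparison isomorphism is shown to agree with that of (2) \cite[13.1, 14.5]{bms}.

\begin{prop}
\label{abelian}
In this situation $M$ is a crystalline model of $\bL$.
\end{prop}
\begin{proof}
Only strong divisibility remains to be checked. The image of $\Ver$ contains $p\sigma^*M$, so by (1) it equals $\sigma^*\Fil^1M+p\sigma^*M$. Applying $p^{-1}\phi_\sigma$ gives
$$M=\phi_\sigma(p^{-1}\sigma^*\Fil^1M+\sigma^*M),$$
as required.
\end{proof}

\begin{prop}
\label{torus}
Let $k$ be finite, let $T$ be a torus over $\Zp$, and let $\chi$ be a crystalline homomorphism from the absolute Galois group of $W(k)[1/p]$ to $T(\Zp)$. For any smooth $\fX$ over $W(k)$ and any $V\in\Rep_{\Zp}(T)$, the pullback to $\fX_\eta$ of the Galois module $V$ has a crystalline model.
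\end{prop}
\begin{proof}
Take the constant object $\D(V)\otimes_{W(k)}\cO_\fX$. It satisfies (F) and (L) and is stable under the connection. Its graded pieces are free, since those of $\D(V)$ are torsion free. Every Frobenius lift on $\fX$ is compatible with the one on $W(k)$, so it is enough to show that $\D(V)$ is strongly divisible. For this we may extend $k$ to $\Fpb$, after which $T$ splits.

Choose a tensor isomorphism $\fM(V)\cong V_\fS$ as in (\ref{key}). Then $\phi$ is an element of $T(\fS[1/(u-p)])$. The unit group of this ring is $\fS^\times\times(u-p)^\Z$, so
$$\phi=t\cdot\mu(u-p)$$
for some $t\in T(\fS)$ and some cocharacter $\mu$ of $T_{\Zb}$.

Parts (1) and (2) of (\ref{kisin}) now give two tensor isomorphisms from $V_{\Qb}$ to $D_{crys}(V[1/p])=D_{dR}(V[1/p])$. Under the second, the filtration is defined by $\mu$. The two differ by an element of $T(\Qb)$, which commutes with $\mu$, so the same is true under the first. Under the first, the lattice $\D(V)$ is $V_{\Zb}$ and the Frobenius is $b=\sigma(t(0)\mu(-p))$. Therefore
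$$b\cdot\sigma(\mu(p))^{-1}=\sigma(t(0)\mu(-1))\in T(\Zb),$$
and we conclude by (\ref{sd}).
\end{proof}

\section{Crystalline models on Shimura varieties}
\label{S3}

\subsection{Integral models and their \'etale torsors}

\subsubsection{}
Fix an isomorphism $\C\cong\overline{\Q}_p$. It selects a place $v|p$ of every reflex field, and we may choose it to induce any given place of a given one. By a \emph{datum} $(G,X)$ we mean a reductive group $G$ over $\Zbp$ together with a Shimura datum $(G_\Q,X)$ of abelian type. Maps of data are required to be defined over $\Zbp$. A \emph{level} is a group $K=G(\Zp)K^p$ with $K^p\subset G(\Afp)$ compact open and sufficiently small. We write $\cS_K(G)$ for the integral canonical model over the completed local ring $\cO_v$, and $\hS_K(G)$ for its $p$-adic completion. The reflex field is unramified at $p$, so these are smooth over $\Zp$.

Let $C$ be the maximal central torus of $G$, and let $C_s$ be its smallest subtorus such that $C/C_s$ has the same split rank over $\Q$ as over $\R$. Put $G^c=G/C_s$.\footnote{In \cite[3.1.3]{lov} one divides by the largest $\R$-split, $\Q$-anisotropic subtorus of $C$. This is contained in $C_s$, with equality if $C$ splits over a CM field. Small arithmetic subgroups of $C$ are Zariski dense in $C_s$, so $\omega_{et}$ is defined only on representations trivial on $C_s$. The two conventions therefore agree whenever the functor $\omega_{et}$ of \cite{lov} is defined.} For data of Hodge type, $G^c=G$.

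The tower of levels at $p$ gives a $G^c(\Zp)$-torsor on $\Sh_K(G,X)$. We denote its restriction to $\hS_K(G)_\eta$ by $\bP_G$. By definition
$$\omega_{et}(V)=\bP_G(V),\qquad\omega_{dR}(V)=D_{dR}(\bP_G(V)).$$
These torsors are compatible with change of level and with the action of $G(\Afp)$. For a map of data $(G',X')\rightarrow(G,X)$ inducing $G'^c\rightarrow G^c$, the map of towers identifies the pullback of $\bP_G$ with the pushout of $\bP_{G'}$.

Here is what we need to know about the integral models.

\begin{thm}[Kisin, Kim--Madapusi Pera]
\label{models}
Let $(G,X)$ be a datum.
\begin{enumerate}
\item The smooth models $\cS_K(G)$ exist, and $G(\Afp)$ acts on their tower by finite \'etale maps. For any $h\in X$, the points $[h,g]$ with $g\in G(\Afp)$ meet every connected component of $\cS_K(G)$.
\item A map of data $(G',X')\rightarrow(G,X)$ carrying a level $K'$ into $K$ induces a map $\cS_{K'}(G')\rightarrow\cS_K(G)$. It is finite \'etale if $G'^{der}\rightarrow G^{der}$ is a central isogeny.
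\item There are a datum $(G_1,X_1)$ of Hodge type, a central isogeny $\pi:G_1^{der}\rightarrow G^{der}$ over $\Zbp$, and elements $h_1\in X_1$ and $h\in X$ with the same projection to $G_{1,\R}^{ad}=G^{ad}_\R$.
\item There are a faithful $\Lambda_1\in\Rep_{\Zp}(G_1)$ and, at each level $K_1$, an abelian scheme $f:A\rightarrow\hS_{K_1}(G_1)$ with $R^1f_{\eta*}\Zp=\bP_{G_1}(\Lambda_1)$.
\end{enumerate}
\end{thm}

All of this is part of the construction in \cite{kis}, which \cite{kmp} extends to $p=2$. For the statement on components see \cite[2.2.5]{kis}, for (3) see \cite[3.4.13, 3.4.14]{kis}, and for (4) see \cite[\S2.3]{kis}. The map in (2) comes from the extension property. In the case of a central isogeny, one Hodge type datum serves for both $G'$ and $G$. The connected components of the two towers are then constructed as quotients of the same Hodge type tower by nested groups acting freely \cite[3.4.6, 3.4.14]{kis}, and this is why the map is finite \'etale.

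\subsubsection{}
\label{ccm}
Following \cite[3.1.5]{lov}, a \emph{crystalline canonical model} for $(G,X)$ consists of faithful exact tensor functors
$$\omega_{crys,K}:\Rep_{\Zp}(G^c)\rightarrow\FCrys_{\hS_K(G)}$$
for all levels $K$, with identifications $\omega_{crys,K}[1/p]\cong\omega_{dR}$ respecting filtrations and connections. These data must be compatible with change of level and equivariant for $G(\Afp)$. They must also satisfy the equalities in (F) and (L) at every $W(k)$-valued point, for $k\subset\Fpb$, at which $\omega_{et}$ is crystalline.

\begin{lem}
\label{enough}
Suppose that $\bP_G$ has a crystalline model at every level. Then these form a crystalline canonical model for $(G,X)$, and there is no other.
\end{lem}
\begin{proof}
The pointwise conditions hold by (\ref{def}). Let $g:\hS_{K'}(G)\rightarrow\hS_K(G)$ be a Hecke map or a change of level. By (\ref{rigid}), the isomorphism $g^*\omega_{dR}\cong\omega_{dR}$ induced by $g^*\bP_G\cong\bP_G$ respects lattices and Frobenius. The resulting isomorphisms are compatible with composition, because this is true after inverting $p$. Finally, $\omega_{et}$ is crystalline at every point. So any crystalline canonical model satisfies (F) and (L) in full, and coincides with ours by (\ref{rigid}).
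\end{proof}

\subsection{Abelian type case}
By (\ref{enough}) and (\ref{def}), the theorem of the introduction reduces to the following statement.

\begin{thm}
\label{main}
For every datum $(G,X)$ and every level $K$, the torsor $\bP_G$ has a crystalline model over $\hS_K(G)$.
\end{thm}

Take $(G_1,X_1)$, $\pi$, $h_1$ and $h$ as in (\ref{models} (3)). We first construct a datum lying over both $G_1$ and $G$.

\begin{lem}
\label{aux}
There is a datum $(H,X_H)$, with maps to $(G,X)$, to $(G_1,X_1)$ and to a datum $(T,h_T)$ where $T=T^c$ is a torus, such that:
\begin{enumerate}
\item the map $H^{der}\rightarrow G^{der}$ is a central isogeny, and $h$ lies in the image of $X_H$;
\item these maps induce a homomorphism $H^c\rightarrow G^c$ and a closed immersion $H^c\hookrightarrow G_1\times T$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $C_1$ and $C$ be the maximal central tori of $G_1$ and $G$. The homomorphism
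$$G_1^{der}\times C_1\times C\rightarrow G_1\times G,\qquad(g,c_1,c)\mapsto(gc_1,\pi(g)c)$$
has finite central kernel of multiplicative type. Let $H$ be the quotient of the source by this kernel. It is reductive, and a monomorphism from a reductive group to an affine group of finite presentation is a closed immersion \cite[5.3.5]{conrad}. So $H$ is a closed subgroup of $G_1\times G$. Its derived group is the graph of $\pi$, and its maximal central torus is $C_1\times C$.

Comparing dimensions, we see that $H_\Q$ is the identity component of $(G_1\times_{G^{ad}}G)_\Q$. The Deligne torus is connected, so $(h_1,h)$ factors through $H_\R$. Let $X_H$ be its $H(\R)$-conjugacy class. The axioms for a Shimura datum depend only on the adjoint group, and $H^{der}\cong G_1^{der}$. Hence $(H,X_H)$ is a datum, the projections are maps of data, and (1) holds.

Since $C_{1,s}$ is trivial, $H^c=H/(1\times C_s)$, which is a subgroup of $G_1\times G^c$. Its derived group is the graph of $G_1^{der}\rightarrow G^c$. Let $T=H^c/(H^c)^{der}$, and let $h_T$ be the image of $(h_1,h)$. The torus $T$ is isogenous to $C_1\times C/C_s$, so $T=T^c$. The kernel of $H^c\rightarrow T$ is the graph just described, which injects into $G_1$. Thus $H^c\rightarrow G_1\times T$ is a monomorphism, hence a closed immersion.
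\end{proof}

\begin{proof}[Proof of (\ref{main})]
Let $K'$ be a level for $H$, small enough to map into levels $K_1$ and $K_T$ for $G_1$ and $T$. We first show that $\bP_H$ has a crystalline model over $\hS_{K'}(H)$. Choose a faithful $\Lambda_2\in\Rep_{\Zp}(T)$, and let $\Lambda_1$ be as in (\ref{models} (4)). Then $\Lambda_1\oplus\Lambda_2$ is a faithful representation of $H^c$ by (\ref{aux}). By (\ref{reduction}) it suffices to find crystalline models of $\bP_H(\Lambda_1)$ and $\bP_H(\Lambda_2)$.

The first is the $H^1$ of the abelian scheme pulled back from $\hS_{K_1}(G_1)$, so (\ref{abelian}) applies.

The second is pulled back from $\hS_{K_T}(T)$, which is a finite disjoint union of formal schemes $\Spf W(k)$ with $k$ finite. On each of them $\bP_T$ is given by a Galois representation $\chi$ valued in $T(\Zp)$. Let $E$ be the completed reflex field of $(T,h_T)$. By the reciprocity law defining the canonical model \cite[2.2]{del}, the restriction of $\chi$ to inertia is, up to inversion, the Lubin--Tate character of $E$ followed by the reflex norm $\Res_{E/\Qp}\mathbb{G}_m\rightarrow T_{\Qp}$. The Lubin--Tate character is crystalline in the faithful representation $E$, where it comes from a $p$-divisible group. It is therefore crystalline in every algebraic representation of $\Res_{E/\Qp}\mathbb{G}_m$. Being crystalline depends only on the restriction to inertia, so $\chi$ is crystalline and (\ref{torus}) applies. Thus $\bP_H$ has a crystalline model.

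Now let $g\in G(\Afp)$, and take $K'$ small enough that it also maps into $gKg^{-1}$. By (\ref{models}) and (\ref{aux} (1)), the composite
$$\cS_{K'}(H)\rightarrow\cS_{gKg^{-1}}(G)\stackrel{g}{\rightarrow}\cS_K(G)$$
is finite \'etale. Its image is open and closed, so it contains the connected component of $[h,g]$. The pullback of $\bP_G$ along this map is the pushout of $\bP_H$ along $H^c\rightarrow G^c$, and so has a crystalline model. As $g$ varies these maps are jointly surjective by (\ref{models} (1)), and we conclude by (\ref{descent}).
\end{proof}

\subsubsection{}
The proof also yields a description of the crystal that involves no auxiliary choices. By (L) and (\ref{points}), over any affine open $\Spf R\subset\hS_K(G)$ we have
$$\omega_{crys,K}(V)=\{\,m\in\omega_{dR}(V)\ :\ x^*m\in\D(x^*\omega_{et}(V))\text{ for all }x:R\rightarrow\Zb\,\}.$$

\begin{thebibliography}{99}

\bibitem{alper}
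Alper, J.
\emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. 1 (2014), 489--531.

\bibitem{bbm}
Berthelot, P., Breen, L., Messing, W.
\emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

\bibitem{bms}
Bhatt, B., Morrow, M., Scholze, P.
\emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018), 219--397.

\bibitem{brosh}
Broshi, M.
\emph{$G$-torsors over a Dedekind scheme}, J. Pure Appl. Algebra 217 (2013), 11--19.

\bibitem{cts}
Colliot-Th\'el\`ene, J.-L., Sansuc, J.-J.
\emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. 244 (1979), 105--134.

\bibitem{conrad}
Conrad, B.
\emph{Reductive group schemes}, Autour des sch\'emas en groupes I, Panor. Synth\`eses 42/43, Soc. Math. France, 2014, 93--444.

\bibitem{del}
Deligne, P.
\emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. 33, Part 2, Amer. Math. Soc., 1979, 247--289.

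\bibitem{dlms}
Du, H., Liu, T., Moon, Y. S., Shimizu, K.
\emph{Completed prismatic $F$-crystals and crystalline $\Zp$-local systems}, Compos. Math. 160 (2024), 1101--1166.

\bibitem{gr}
Guo, H., Reinecke, E.
\emph{A prismatic approach to crystalline local systems}, Invent. Math. 236 (2024), 17--164.

\bibitem{iky1}
Imai, N., Kato, H., Youcis, A.
\emph{A Tannakian framework for prismatic $F$-crystals}, arXiv:2406.08259.

\bibitem{iky2}
Imai, N., Kato, H., Youcis, A.
\emph{The prismatic realization functor for Shimura varieties of abelian type}, arXiv:2310.08472.

\bibitem{iky3}
Imai, N., Kato, H., Youcis, A.
\emph{An integral analogue of Fontaine's crystalline functor}, arXiv:2504.16282.

\bibitem{kmp}
Kim, W., Madapusi Pera, K.
\emph{$2$-adic integral canonical models}, Forum Math. Sigma 4 (2016), e28.

\bibitem{kis}
Kisin, M.
\emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. 23 (2010), 967--1012.

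\bibitem{kp}
Kisin, M., Pappas, G.
\emph{Integral models of Shimura varieties with parahoric level structure}, Publ. Math. IH\'ES 128 (2018), 121--218.

\bibitem{lz}
Liu, R., Zhu, X.
\emph{Rigidity and a Riemann--Hilbert correspondence for $p$-adic local systems}, Invent. Math. 207 (2017), 291--343.

\bibitem{lov}
Lovering, T.
\emph{Filtered $F$-crystals on Shimura varieties of abelian type}, arXiv:1702.06611.

\bibitem{lov0}
Lovering, T.
\emph{Integral canonical models for automorphic vector bundles of abelian type}, Algebra Number Theory 11 (2017), 1837--1890.

\bibitem{my}
Madapusi, K., Youcis, A.
\emph{On canonicity for integral models of Shimura varieties with hyperspecial level}, arXiv:2604.06442.

\bibitem{sch}
Scholze, P.
\emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013), e1; corrigendum, ibid. 4 (2016), e6.

\bibitem{zieg}
Ziegler, P.
\emph{Graded and filtered fiber functors on Tannakian categories}, J. Inst. Math. Jussieu 14 (2015), 87--130.

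\end{thebibliography}
\end{document}
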